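\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Ct}{\mathbb{C}(\!(t)\!)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}
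\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Selberg and Ihara without Berkovich}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Li, Matheus, Pan and Tao proved that the rescaled Selberg zeta functions of a degenerating family $\Gamma_z$ of Kleinian Schottky groups converge to an Ihara zeta function, and that intermediate zeta functions approximate them with error $O(|z|^{1-\epsilon})$ up to polynomially high frequencies. We give a short proof of their theorem, with error $O(|z|)$.

The idea is to give each generator its own linearizing coordinate. In these coordinates the transfer operator differs from a finite matrix by $O(|z|)$ in trace norm, and the theorem follows from the Lipschitz continuity of the Fredholm determinant.
\end{abstract}

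\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \emph{Kleinian Schottky group} is a finitely generated, free, purely loxodromic subgroup of $\PGL_2(\C)$ with non-empty domain of discontinuity. By a classical theorem of Koebe, every compact Riemann surface is the quotient of such a domain.

Suppose that the generators depend meromorphically on a parameter $z$ and degenerate at $z=0$. Their Laurent expansions then generate a group $\Gamma$ over $\Ct$, which one expects to govern the asymptotics of the complex groups $\Gamma_z$. Using the Schottky spaces of Poineau and Turchetti \cite{PT22}, Dang and Mehmeti \cite{DM24} confirmed this for the Hausdorff dimension of the limit set: under a cross-ratio condition, it is asymptotic to a constant times $1/\log(1/|z|)$. Li, Matheus, Pan and Tao \cite{LMPT24} then described the whole Selberg zeta function of $\Gamma_z$, with a power-saving error term.

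In this paper we give a short proof of the main theorem of \cite{LMPT24}, in a slightly sharper form. We begin with an example in Subsection \ref{ss.example}, and state the general result in Subsection \ref{ss.main}.

\subsection{Example: symmetric three-funnel surfaces}\label{ss.example}

Let $\Gamma(\ell)$ be the Fuchsian group of the hyperbolic sphere with three funnels of width $\ell$. Denote by $\delta(\ell)$ the Hausdorff dimension of its limit set and by $Z_\R(\Gamma(\ell),\cdot)$ its Selberg zeta function, defined in \eqref{eq:selberg-real}.

\begin{thm}\label{thm:funnel}
As $\ell\to\infty$, uniformly for $s$ in a compact set,
\[
Z_\R(\Gamma(\ell),s/\ell)=(1-e^{-s})^2(1-4e^{-s})+O(e^{-\ell/2}).
\]
Moreover, $\ell\,\delta(\ell)=\log 4+O(e^{-\ell/2})$.
\end{thm}

The limit of $\ell\,\delta(\ell)$ was found by McMullen \cite{McM98}, and that of the zeta function by Weich \cite{Wei15}. Pollicott and Vytnova \cite{PV19} obtained polynomial error terms. The error $O_\epsilon(e^{-(1-\epsilon)\ell/4})$ appears in \cite{LMPT24} and, independently, in the work of Talbott \cite{Tal25}. The passage from $\ell/4$ to $\ell/2$ is due only to our choice of the parameter $z$ in Section \ref{sec:example}.

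\subsection{Main results: degenerating Schottky families}\label{ss.main}

For a Schottky group $\Gamma_z$, let $\cP$ be the set of its primitive conjugacy classes. The multiplier of an element $\gamma_z\neq1$, that is, its derivative at the attracting fixed point, is written $\lambda_\gamma=e^{-\ell(\gamma_z)-i\theta_\gamma}$. The Selberg zeta function is the entire function given for large $\Re\sigma$ by
\begin{equation}\label{eq:selberg}
Z(\Gamma_z,\sigma)=\prod_{[\gamma]\in\cP}\ \prod_{j,k\geq0}\bigl(1-e^{-\sigma\ell(\gamma_z)}\lambda_\gamma^{\,j}\,\overline{\lambda}_\gamma^{\,k}\bigr).
\end{equation}
When $\Gamma_z$ is Fuchsian, that is, conjugate into $\PSL_2(\R)$, one also considers
\begin{equation}\label{eq:selberg-real}
Z_\R(\Gamma_z,\sigma)=\prod_{[\gamma]\in\cP}\ \prod_{k\geq0}\bigl(1-e^{-(\sigma+k)\ell(\gamma_z)}\bigr),
\end{equation}
which also extends to an entire function \cite[Chapter 15]{Bor16}.

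Now let $(\Gamma_z)_{0<|z|<1}$ be a Schottky family satisfying the condition $(\bigstar)$ recalled in Subsection \ref{ss.degen}, and let $\Gamma<\PGL_2(\Ct)$ be the associated group. Throughout the paper,
\[
L=\log(1/|z|).
\]
The non-Archimedean length of $\gamma\in\Gamma\setminus\{1\}$ is $\ell^{na}(\gamma)=-\ord\bigl((\tr\gamma)^2/\det\gamma\bigr)$. We will see in Proposition \ref{prop:matrix} that, near $z=0$, there is a convergent expansion
\begin{equation}\label{eq:expansion}
\ell(\gamma_z)=\ell^{na}(\gamma)L+\Re\sum_{j\geq0}a_j(\gamma)z^j .
\end{equation}

\begin{defi}[\cite{LMPT24}]
For $M\in\Z_{\geq0}$, put $\ell_M(\gamma,z)=\ell^{na}(\gamma)+L^{-1}\Re\sum_{j=0}^Ma_j(\gamma)z^j$. The \emph{Ihara zeta function} and the \emph{intermediate zeta functions} are
\[
Z_I(\Gamma,s)=\prod_{[\gamma]\in\cP}\bigl(1-e^{-s\ell^{na}(\gamma)}\bigr),\qquad
Z_M(\Gamma,z,s)=\prod_{[\gamma]\in\cP}\bigl(1-e^{-s\ell_M(\gamma,z)}\bigr).
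\]
The products converge for large $\Re s$ and small $|z|$. They are continued analytically to all $s\in\C$ and $0<|z|<1$ by Proposition \ref{prop:matrix}.
\end{defi}

\begin{thm}\label{thm:main}
Let $(\Gamma_z)$ be a Schottky family satisfying $(\bigstar)$. For every $C>0$ and $M\in\Z_{\geq0}$,
\begin{equation}\label{eq:main}
|Z(\Gamma_z,s/L)-Z_M(\Gamma,z,s)|\lesssim_{C,M}|z|
\end{equation}
whenever
\begin{equation}\label{eq:region}
0<|z|<1/e,\qquad|\Re s|\leq C,\qquad|\Im s|\leq C|z|^{-M}L.
\end{equation}
For $s$ in a compact set $K$ and $0<|z|<1/e$, we have
\begin{equation}\label{eq:compact}
|Z(\Gamma_z,s/L)-Z_0(\Gamma,z,s)|\lesssim_K|z|,\qquad|Z(\Gamma_z,s/L)-Z_I(\Gamma,s)|\lesssim_K1/L.
\end{equation}
In particular, $Z(\Gamma_z,s/L)\to Z_I(\Gamma,s)$ locally uniformly as $z\to0$. The same estimates hold for $Z_\R$, at those $z$ for which $\Gamma_z$ is Fuchsian.
\end{thm}

This contains \cite[Theorem 1.3]{LMPT24}, where the error is $|z|^{1-\epsilon}$ and the range is $|\Im s|\leq C|z|^{-M}$.

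\begin{rem}
1. To our knowledge, \cite{LMPT24} is the only earlier proof in this generality. It constructs uniform Ford discs through hybrid Berkovich spaces, proves distortion and separation estimates, and bounds the Laurent coefficients of all traces. It then compares the Euler products in a half-plane, bounds the zeta functions by singular value estimates, and propagates the comparison by the three-circle theorem.

We need none of these steps. Condition $(\bigstar)$ says directly that, in suitable coordinates, the generators act by maps which become \emph{constant} at $z=0$ (Proposition \ref{prop:charts}). So we can compare the operators themselves, at each value of $s$. Apart from textbook complex analysis, the proof of \eqref{eq:main} uses the basic properties of Fredholm determinants and, only for $z$ away from $0$, Maskit's description of Schottky groups.

2. Several ingredients are borrowed. Holomorphic transfer operators and their trace formula go back to Ruelle \cite{Rue76}; for Schottky groups and complexified weights, see \cite{JP02,GLZ04}. Weich \cite{Wei15} and Talbott \cite{Tal25} use discs adapted to the degeneration, together with cycle expansions, for surfaces with wide funnels and bounded $s$. Finite matrices approximating the three-funnel zeta function at higher frequencies appear in \cite{PV19}. Coding by long words, and writing $Z_M$ as a determinant indexed by such words, are ideas of \cite{LMPT24}. Proposition \ref{prop:charts} is a complex-analytic counterpart of the construction of non-Archimedean Schottky figures in \cite[Proposition 4.4.2]{PT22}. What we add is this normal form and the direct comparison in trace norm.
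\end{rem}

\subsection{Notations}

\begin{itemize}
\item $A\lesssim B$ and $A=O(B)$ mean that $|A|$ is at most a constant times $B$. The constant may depend on the family and on the fixed parameters $C,M,K$, but never on $z$ or $s$.
\item $\D$ is the open unit disc, $\D^*=\D\setminus\{0\}$, and $\ord$ is the order of vanishing at $z=0$.
\item For a function $f$ on $\cD$ or $\cD^2$, $\|f\|$ is its supremum norm. For $f$ holomorphic near $\cD$, we put $f^*(y)=\overline{f(\bar y)}$, which is again holomorphic. A prime denotes the derivative in $x$.
\item The \emph{letters} $\fa,\fb,\dots$ are the elements of a free basis and their inverses. A word is \emph{reduced} if no letter is followed by its inverse.
\end{itemize}

\section{Preliminaries of Schottky groups}

\subsection{Degenerations of Kleinian Schottky groups}\label{ss.degen}

A \emph{Schottky family} consists of $g\geq2$ M\"obius transformations which depend holomorphically on $z\in\D^*$, freely generate a Schottky group $\Gamma_z$ for each $z$, and have fixed points and multipliers that are meromorphic at $0$. We work in $\PGL_2$, which includes the case of families in $\SL_2$.

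For a letter $\fa$, let $\fa_+$ and $\fa_-$ be its attracting and repelling fixed points. Let $F_\fa$ be the set of the $2g-2$ fixed points of the letters other than $\fa^{\pm1}$. Choose a M\"obius transformation $\xi_\fa$, with coefficients meromorphic at $0$, such that
\[
\xi_\fa(\fa_+)=0,\qquad\xi_\fa(\fa_-)=\infty,\qquad\text{and hence}\qquad\xi_\fa\circ\fa=\lambda_\fa\xi_\fa .
\]
We are free to multiply $\xi_\fa$ by a non-zero meromorphic germ. The quotient $\xi_\fa(u)/\xi_\fa(v)$ is the cross-ratio of $u,v,\fa_+,\fa_-$, so the condition of \cite{DM24,LMPT24} reads
\begin{equation}\tag{$\bigstar$}
\ord\left(\lambda_\fa\frac{\xi_\fa(u)}{\xi_\fa(v)}\right)>0\qquad\text{for every letter $\fa$ and all $u,v\in F_\fa$.}
\end{equation}
Taking $u=v$ shows that $\lambda_\fa$ vanishes at $0$.

\begin{rem}
One may assume instead that $\Gamma$ is a Schottky group over $\Ct$. By Gerritzen's theorem, some basis then satisfies $(\bigstar)$; see \cite[Theorem 3.5.9 and Proposition 4.4.2]{PT22}. Its multipliers and fixed points are meromorphic at $0$, because $\lambda/(1+\lambda)^2=\det/\tr^2$ vanishes at $0$ and the eigenvalues are $\tr/(1+\lambda)$ and $\lambda\tr/(1+\lambda)$. The zeta functions do not depend on the basis, so Theorem \ref{thm:main} covers this case too.
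\end{rem}

\subsection{Uniform charts}

\begin{defi}
\emph{Charts} for a Schottky group with a given free basis are univalent maps $\psi_\fa$ from a neighbourhood of $\cD$ to $\mathbb{P}^1(\C)$, one for each letter, such that $\fa\,\psi_\fb(\cD)\subset\psi_\fa(\D)$ whenever $\fa\fb$ is reduced. The \emph{transition maps} are
\[
f_{\fa\fb}=\psi_\fa^{-1}\circ\fa\circ\psi_\fb:\cD\to\D .
\]
\end{defi}

We do not ask that the sets $\psi_\fa(\D)$ be disjoint. The next proposition is the only place where $(\bigstar)$ is used.

\begin{prop}\label{prop:charts}
Assume $(\bigstar)$. There are $\rho\in(0,1/e)$, charts for $\Gamma_z$ for $0<|z|\leq\rho$, integers $m_{\fa\fb}\geq1$ and functions $h_{\fa\fb}$ with the following properties. The functions $f_{\fa\fb}$ and $h_{\fa\fb}$ are holomorphic in $(z,x)$ near $\{|z|\leq\rho,\ |x|\leq1\}$, and on this set
\begin{equation}\label{eq:normal}
|f_{\fa\fb}|\leq\tfrac12,\qquad f_{\fa\fb}'=z^{m_{\fa\fb}}e^{-h_{\fa\fb}},\qquad|f'_{\fa\fb}|+|h'_{\fa\fb}|\lesssim|z|.
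\end{equation}
\end{prop}

\begin{proof}
Choose $u_0\in F_\fa$ for which $\ord\xi_\fa(u_0)$ is least, and rescale $\xi_\fa$ so that $\lambda_\fa\xi_\fa(u_0)$ is a small constant $\kappa>0$. For $u\in F_\fa$,
\[
\lambda_\fa\xi_\fa(u)=\kappa\,\frac{\xi_\fa(u)}{\xi_\fa(u_0)},\qquad\frac1{\xi_\fa(u)}=\frac{\lambda_\fa}{\kappa}\,\frac{\xi_\fa(u_0)}{\xi_\fa(u)} .
\]
The first function is holomorphic at $0$, with modulus less than $1/2$ there if $\kappa$ is small enough. The second vanishes at $0$ by $(\bigstar)$.

Put $\psi_\fa=\xi_\fa^{-1}$, so that $f_{\fa\fb}=\lambda_\fa\,\xi_\fa\circ\xi_\fb^{-1}$. If $\fb=\fa$, this is $x\mapsto\lambda_\fa x$. If $\fb\neq\fa^{\pm1}$, it is the M\"obius map with a zero at $\xi_\fb(\fa_+)$, a pole at $\xi_\fb(\fa_-)$, and the value $\lambda_\fa\xi_\fa(\fb_+)$ at $0$. That is,
\begin{equation}\label{eq:explicit}
f_{\fa\fb}(x)=\lambda_\fa\xi_\fa(\fb_+)\,\frac{1-x/\xi_\fb(\fa_+)}{1-x/\xi_\fb(\fa_-)} .
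\end{equation}
In both cases
\[
f_{\fa\fb}(x)=c(z)+\frac{d(z)\,x}{1-q(z)x},\qquad f_{\fa\fb}'(x)=\frac{d(z)}{(1-q(z)x)^2},
\]
where $c,d,q$ are holomorphic at $0$, with $|c(0)|<1/2$, $d(0)=q(0)=0$ and $d\not\equiv0$. Write $d=z^{m_{\fa\fb}}d_0$ with $d_0(0)\neq0$, and put $h_{\fa\fb}=-\log d_0+2\log(1-qx)$. Then \eqref{eq:normal} holds for $\rho$ small, and its first inequality shows that the $\psi_\fa$ are charts.
\end{proof}

\subsection{Coding by reduced words}\label{ss.coding}

Suppose that each edge $\be$ of a finite directed graph carries a function $f_\be$, holomorphic near $\cD$, with $\|f_\be\|\leq r<1$. By the Schwarz--Pick lemma, $f_\be$ contracts the hyperbolic metric of $\D$ by a factor $r$. Hence each closed path $P=(\be_1,\dots,\be_n)$, of length $|P|=n$, has a unique \emph{periodic orbit} $(x_i)_{i\in\Z/n\Z}$ in $\D$ with $x_{i-1}=f_{\be_i}(x_i)$. Moreover,
\begin{equation}\label{eq:lambda}
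\lambda(P):=\prod_{i=1}^nf'_{\be_i}(x_i)\qquad\text{satisfies}\qquad|\lambda(P)|\leq r^n .
\end{equation}
We write $[P]$ for a primitive closed path up to rotation.

For $M\in\Z_{\geq0}$, let $G_M$ be the graph whose vertices are the reduced words of length $M+1$. Its edges are the reduced words $\be=\fa_0\cdots\fa_{M+1}$, going from $\fa_0\cdots\fa_M$ to $\fa_1\cdots\fa_{M+1}$. A closed path of length $n$ has edges $\be_i=\fa_i\cdots\fa_{i+M+1}$, for an $n$-periodic sequence of letters such that $\gamma=\fa_1\cdots\fa_n$ is cyclically reduced. So there are at most $(2g)^n$ such paths, and $[P]\mapsto[\gamma]$ is a bijection onto $\cP$.

Given charts, choose branches of $\log f'_{\fa\fb}$ near $\cD$. For $\be=\fa_0\cdots\fa_{M+1}$, put
\begin{equation}\label{eq:edge}
f_\be=f_{\fa_M\fa_{M+1}},\qquad\varphi_\be=-(\log f'_{\fa_0\fa_1})\circ f_{\fa_1\fa_2}\circ\dots\circ f_{\fa_M\fa_{M+1}} .
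\end{equation}
The last formula contains $M$ transition maps after the logarithm (none if $M=0$).

\begin{lem}\label{lem:coding}
If the closed path $P$ corresponds to $\gamma$, then
$\lambda_\gamma=\lambda(P)=\exp\bigl(-\sum_i\varphi_{\be_i}(x_i)\bigr)$.
\end{lem}

\begin{proof}
Put $y_i=x_{i-M-1}$, so that $y_i=f_{\fa_i\fa_{i+1}}(y_{i+1})$. Both $\lambda(P)$ and the exponential are equal to $\prod_if'_{\fa_i\fa_{i+1}}(y_{i+1})$. This is the derivative of $f_{\fa_1\fa_2}\circ\dots\circ f_{\fa_n\fa_1}=\psi_{\fa_1}^{-1}\gamma\,\psi_{\fa_1}$ at its fixed point $y_1$, which is attracting by \eqref{eq:lambda}.
\end{proof}

\section{Zeta functions through transfer operators}

\subsection{Preliminaries on trace class operators}

We use the following standard facts \cite[Chapters 3 and 5]{Sim05}. If $(\phi_n)$ is an orthonormal basis, then $\|A\|_1\leq\sum_n\|A\phi_n\|$, where $\|\cdot\|_1$ is the trace norm. The determinant $\det(1-A)$ is a holomorphic function of the trace class operator $A$. If $A$ has finite rank, it is the usual determinant on any finite-dimensional subspace containing the range. Finally,
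\begin{align}
\det(1-\zeta A)&=\exp\Bigl(-\sum_{n\geq1}\frac{\zeta^n}{n}\tr A^n\Bigr)\qquad\text{for small }|\zeta|,\label{eq:plemelj}\\
|\det(1-A)-\det(1-B)|&\leq\|A-B\|_1\exp(1+\|A\|_1+\|B\|_1).\label{eq:simon}
\end{align}

\subsection{Transfer operator of a graph}

Fix a finite directed graph and $r\in(0,1)$. A \emph{system} assigns to each edge $\be$ a map $f_\be$ as in Subsection \ref{ss.coding} and a weight $w_\be$, holomorphic near $\cD^2$. For a closed path $P$, put $w(P)=\prod_iw_{\be_i}(x_i,\bar x_i)$.

Let $H^2$ be the Hardy space of the bidisc, in which the monomials $x^jy^k$ form an orthonormal basis. Its norm is at most the supremum norm. The transfer operator acts on a direct sum of copies of $H^2$, one for each vertex, by
\[
(\cL\Phi)_\bv=\sum_{\be:\bu\to\bv}T_\be\Phi_\bu,\qquad(T_\be\Phi)(x,y)=w_\be(x,y)\,\Phi\bigl(f_\be(x),f_\be^*(y)\bigr),
\]
where the sum is over all edges ending at $\bv$.

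\begin{prop}\label{prop:transfer}
The operator $\cL$ is of trace class, with $\|\cL\|_1\leq(1-r)^{-2}\sum_\be\|w_\be\|$. Moreover:
\begin{enumerate}
\item[(i)] If two systems have weights bounded by $B$, then
\[
|\det(1-\cL)-\det(1-\tilde\cL)|\lesssim\max_\be\bigl(\|f_\be-\tilde f_\be\|+\|w_\be-\tilde w_\be\|\bigr),
\]
with a constant depending only on the graph, $r$ and $B$.
\item[(ii)] If $\sum_{[P]}|w(P)|<\infty$, then
$\det(1-\cL)=\prod_{[P]}\prod_{j,k\geq0}\bigl(1-w(P)\lambda(P)^j\,\overline{\lambda(P)}^{\,k}\bigr)$.
\item[(iii)] If all $f_\be$ and $w_\be$ are constant, then $\det(1-\cL)=\det(1-W)$, where $W$ is the finite matrix $W_{\bu\bv}=\sum_{\be:\bu\to\bv}w_\be$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the index $\be$. Since $T(x^jy^k)=w(x,y)f(x)^jf^*(y)^k$, we have
\begin{align*}
\|T(x^jy^k)\|&\leq r^{j+k}\|w\|,\\
\|(T-\tilde T)(x^jy^k)\|&\leq r^{j+k}\|w-\tilde w\|+B(j+k)r^{j+k-1}\|f-\tilde f\|.
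\end{align*}
Summing over $j,k$ gives the bound on $\|\cL\|_1$ and, by \eqref{eq:simon}, part (i).

For (ii), let $x_*$ be the fixed point of $f$. We sum the diagonal entries of $T$ and take residues:
\[
\tr T=\frac1{(2\pi i)^2}\oint_{|x|=1}\oint_{|y|=1}\frac{w(x,y)\,dy\,dx}{(x-f(x))(y-f^*(y))}=\frac{w(x_*,\bar x_*)}{|1-f'(x_*)|^2}.
\]
The trace of $\cL^n$ is the sum, over closed paths $P$ of length $n$, of the traces of $T_{\be_n}\cdots T_{\be_1}$. This product has the same form as $T$. Its map is $f_{\be_1}\circ\dots\circ f_{\be_n}$, and its weight takes the value $w(P)$ at the fixed point $(x_n,\bar x_n)$. Hence
\[
\tr\cL^n=\sum_{|P|=n}\frac{w(P)}{|1-\lambda(P)|^2}=\sum_{|P|=n}\ \sum_{j,k\geq0}w(P)\lambda(P)^j\,\overline{\lambda(P)}^{\,k}.
\]
Every closed path is a power of a unique primitive one, and a class $[P]$ has $|P|$ representatives. So \eqref{eq:plemelj} gives, for small $|\zeta|$,
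\[
\det(1-\zeta\cL)=\prod_{[P]}\prod_{j,k\geq0}\bigl(1-\zeta^{|P|}w(P)\lambda(P)^j\,\overline{\lambda(P)}^{\,k}\bigr).
\]
By the hypothesis and \eqref{eq:lambda}, the product converges uniformly for $|\zeta|\leq1$. The identity therefore extends to $\zeta=1$.

In case (iii), the range of $\cL$ consists of tuples of constants, and $\cL$ acts on these by the transpose of $W$.
\end{proof}

\subsection{The Selberg zeta function}

\begin{lem}\label{lem:selberg}
Take any charts for a Schottky group $\Gamma_z$ and any $M\in\Z_{\geq0}$. Let $\cL_\sigma$ be the transfer operator on $G_M$ with the maps \eqref{eq:edge} and the weights
\begin{equation}\label{eq:weight}
w_\be(x,y)=\exp\Bigl(-\sigma\,\frac{\varphi_\be(x)+\varphi_\be^*(y)}2\Bigr).
\end{equation}
Then $Z(\Gamma_z,\sigma)=\det(1-\cL_\sigma)$ for all $\sigma\in\C$.
\end{lem}

\begin{proof}
We have $w_\be(x,\bar x)=e^{-\sigma\Re\varphi_\be(x)}$. So Lemma \ref{lem:coding} gives $\lambda(P)=\lambda_\gamma$ and $w(P)=e^{-\sigma\ell(\gamma_z)}$. For large $\Re\sigma$, the bound $|w(P)|\leq r^{|P|\Re\sigma}$ is summable, and Proposition \ref{prop:transfer}(ii) gives \eqref{eq:selberg}. The determinant is entire, since $\sigma\mapsto\cL_\sigma$ is entire in trace norm.
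\end{proof}

The next lemma is needed only for $z$ away from $0$.

\begin{lem}\label{lem:continuity}
The function $(z,\sigma)\mapsto Z(\Gamma_z,\sigma)$ is continuous on $\D^*\times\C$.
\end{lem}

\begin{proof}
Fix $z_0\in\D^*$. By Maskit's theorem \cite{Mas67}, $\Gamma_{z_0}$ has a free basis and Jordan domains $D_\fa$, with disjoint closures, such that each letter $\fa$ maps the exterior of $D_{\fa^{-1}}$ onto $D_\fa$. Thus $\fa(\overline{D_\fb})$ is a compact subset of $D_\fa$ when $\fa\fb$ is reduced. Let $R_\fa:\D\to D_\fa$ be Riemann maps. For $\kappa<1$ close to $1$, the maps $\psi_\fa(x)=R_\fa(\kappa x)$ are charts for $\Gamma_{z_0}$.

They remain charts for $\Gamma_z$, with the corresponding basis, when $z$ is near $z_0$. The functions $f_{\fa\fb}$ and suitable branches of $\log f'_{\fa\fb}$ vary continuously with $z$ in the supremum norm. Now apply Lemma \ref{lem:selberg} and Proposition \ref{prop:transfer}(i).
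\end{proof}

\section{Analytic extension of intermediate zeta functions}

From now on we use the charts of Proposition \ref{prop:charts}. For an edge $\be=\fa_0\cdots\fa_{M+1}$ of $G_M$, we choose the branch in \eqref{eq:edge} so that
\begin{equation}\label{eq:phi}
\varphi_\be=m_\be\log(1/z)+h_\be,\qquad m_\be=m_{\fa_0\fa_1},\qquad h_\be=h_{\fa_0\fa_1}\circ f_{\fa_1\fa_2}\circ\dots\circ f_{\fa_M\fa_{M+1}},
\end{equation}
the compositions being taken in the variable $x$. The function $h_\be$ is a composition of $M+1$ functions, each with derivative $O(|z|)$ by \eqref{eq:normal}. The chain rule gives $h'_\be=O(|z|^{M+1})$. Therefore, if $Q_\be$ is the Taylor polynomial of degree $M$ of $z\mapsto h_\be(z,0)$, then
\begin{equation}\label{eq:key}
h_\be(z,x)=Q_\be(z)+O(|z|^{M+1})\qquad\text{uniformly for }|z|\leq\rho,\ |x|\leq1 .
\end{equation}
We give the edge $\be$ the real length
\[
\ell_\be(z)=m_\be+L^{-1}\Re Q_\be(z),\qquad z\in\D^*.
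\]
Let $W_M(z,s)$ be the adjacency matrix of $G_M$ with weights $e^{-s\ell_\be(z)}$. Let $W_I(s)$ be the adjacency matrix of $G_0$ with weights $e^{-sm_\be}$.

\begin{prop}\label{prop:matrix}
The expansion \eqref{eq:expansion} holds for $0<|z|<\rho$. For large $\Re s$ and small $|z|$,
\begin{equation}\label{eq:matrix}
Z_M(\Gamma,z,s)=\det(1-W_M(z,s)),\qquad Z_I(\Gamma,s)=\det(1-W_I(s)).
\end{equation}
These determinants are entire in $s$ and real-analytic in $z\in\D^*$, so they are the analytic continuations of $Z_M$ and $Z_I$.
\end{prop}

\begin{proof}
Let the closed path $P=(\be_1,\dots,\be_n)$ correspond to $\gamma$. The points $x_i(z)$ of its periodic orbit are holomorphic for $|z|<\rho$, being uniform limits of iterates of contractions that depend holomorphically on $z$. By Lemma \ref{lem:coding} and \eqref{eq:phi},
\[
\lambda_\gamma(z)=z^me^{-A(z)},\qquad m=\sum_im_{\be_i}\geq1,\qquad A(z)=\sum_ih_{\be_i}(z,x_i(z)).
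\]
Since $(\tr\gamma)^2/\det\gamma=\lambda_\gamma+2+\lambda_\gamma^{-1}$, we get $\ell^{na}(\gamma)=m$. Hence $\ell(\gamma_z)=\ell^{na}(\gamma)L+\Re A(z)$, which is \eqref{eq:expansion}. By \eqref{eq:key}, the Taylor polynomial of degree $M$ of $A$ is $\sum_iQ_{\be_i}$. Thus
\[
\ell^{na}(\gamma)=\sum_im_{\be_i},\qquad\ell_M(\gamma,z)=\sum_i\ell_{\be_i}(z).
\]
For small $|z|$, all $\ell_\be(z)$ are at least $1/2$, so the products defining $Z_M$ and $Z_I$ converge absolutely for large $\Re s$. Now apply Proposition \ref{prop:transfer}(ii) and (iii) with $f_\be=0$ and the constant weights $e^{-s\ell_\be(z)}$ or $e^{-sm_\be}$. Here $\lambda(P)=0$, so only the factors with $j=k=0$ remain, and we obtain \eqref{eq:matrix}.
\end{proof}

\section{Speed of convergence}\label{sec:speed}

We now prove Theorem \ref{thm:main}. Fix $C$ and $M$, let $(z,s)$ satisfy \eqref{eq:region}, and put $\sigma=s/L$. Since $L>1$, we have $|\sigma|\leq2C|z|^{-M}$.

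\subsection{The Kleinian case}

\begin{proof}[Proof of Theorem \ref{thm:main} for $Z$]
Suppose first that $|z|\leq\rho$. By \eqref{eq:phi} and \eqref{eq:key}, uniformly on $\cD^2$,
\begin{equation}\label{eq:halfsum}
\frac{\varphi_\be(x)+\varphi^*_\be(y)}2=L\,\ell_\be(z)+O(|z|^{M+1}).
\end{equation}
So the weight \eqref{eq:weight} is $e^{-s\ell_\be(z)}e^{O(|z|)}$. The number $\ell_\be(z)$ is real and bounded, and $|\Re s|\leq C$. Hence $e^{-s\ell_\be(z)}=O(1)$, however large $\Im s$ may be. Together with \eqref{eq:normal}, this gives
\[
\|w_\be-e^{-s\ell_\be(z)}\|\lesssim|z|,\qquad\|f_\be-f_\be(0)\|\lesssim|z| .
\]
The system $(f_\be,w_\be)$ has determinant $Z(\Gamma_z,\sigma)$, by Lemma \ref{lem:selberg}. The constant system $(f_\be(0),e^{-s\ell_\be(z)})$ has determinant $Z_M(\Gamma,z,s)$, by Proposition \ref{prop:transfer}(iii) and \eqref{eq:matrix}. Proposition \ref{prop:transfer}(i), with $r=1/2$, now gives \eqref{eq:main}.

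If $\rho\leq|z|<1/e$, then $(z,s)$ stays in a compact subset of $\D^*\times\C$. Both zeta functions are bounded there, by Lemma \ref{lem:continuity} and \eqref{eq:matrix}. So \eqref{eq:main} holds after enlarging the constant.

The case $M=0$ gives the first estimate in \eqref{eq:compact}. The second follows, because $W_0(z,s)=W_I(s)+O(1/L)$ for $s\in K$.
\end{proof}

\subsection{The Fuchsian case}

\begin{proof}[Proof of Theorem \ref{thm:main} for $Z_\R$]
If $\Gamma_z$ is Fuchsian, all multipliers are positive. Comparing \eqref{eq:selberg} with \eqref{eq:selberg-real} gives
\[
Z_\R(\Gamma_z,\sigma)=Z(\Gamma_z,\sigma)/Z(\Gamma_z,\sigma+1).
\]
Let $|z|\leq\rho$. By \eqref{eq:halfsum} and $m_\be\geq1$, replacing $\sigma$ by $\sigma+1$ multiplies the bounded weights $w_\be$ by $O(|z|)$. Comparing with zero weights in Proposition \ref{prop:transfer}(i) gives $Z(\Gamma_z,\sigma+1)=1+O(|z|)$, while $Z(\Gamma_z,\sigma)=O(1)$. Hence $Z_\R(\Gamma_z,\sigma)=Z(\Gamma_z,\sigma)+O(|z|)$ for $|z|$ below some $\rho'>0$.

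It remains to bound $Z_\R$ for $\rho'\leq|z|\leq1/e$ and bounded $\sigma$. Given $z_0$ in this annulus, choose a large circle $|\sigma|=R$ on which $Z(\Gamma_{z_0},\sigma+1)\neq0$. By Lemma \ref{lem:continuity}, the quotient above is uniformly bounded on this circle for $z$ near $z_0$. As $Z_\R$ is entire, the same bound holds inside the circle. We conclude by compactness of the annulus.
\end{proof}

\begin{rem}\label{rem:germ}
For small $|z|$, these proofs use only the germ of the family at $0$ and the fact that $\Gamma_z$ is a Schottky group at the parameter considered.
\end{rem}

\section{Example: the symmetric three-funnel surface}\label{sec:example}

\begin{proof}[Proof of Theorem \ref{thm:funnel}]
Put $\eta=z/(1-z+z^2)$. Let $\fa$ and $\fb$ have multiplier $z^2$ and fixed points $(\fa_+,\fa_-)=(0,\infty)$ and $(\fb_+,\fb_-)=(1,\eta)$. Their lifts to $\SL_2$ with trace $\tau=z+z^{-1}$ satisfy
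\[
\tr(\fa\fb)=\frac{2-\eta(\tau^2-2)}{1-\eta}=-\tau .
\]
These three traces determine the pair up to conjugacy. For $z=e^{-\ell/2}$ they are the traces of the standard generators of $\Gamma(\ell)$; see \cite[Chapter 16]{Bor16}. The cross-ratios in $(\bigstar)$ are $1$ and $\eta^{\pm1}$, so $(\bigstar)$ holds. By Remark \ref{rem:germ}, the estimates of Theorem \ref{thm:main} apply for large $\ell$.

The coordinates of Proposition \ref{prop:charts} for $\fa,\fb,\fa^{-1},\fb^{-1}$ are $\kappa z^{-2}$ times
\[
x,\qquad\frac{\eta(x-1)}{x-\eta},\qquad\frac\eta x,\qquad\frac{x-\eta}{x-1},
\]
respectively. By \eqref{eq:explicit}, the derivative at $0$ of the transition map is $z(1-z)^2$ for the words $\fa\fb$, $\fb\fa$ and their inverses. It is $z^2$ for the square of a letter, and $z^2(\eta-1)$ for the four remaining words. All leading coefficients have modulus $1$, so $W_0=W_I$. With $\nu=e^{-s}$,
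\[
W_I(s)=\begin{pmatrix}\nu^2&\nu&0&\nu^2\\ \nu&\nu^2&\nu^2&0\\0&\nu^2&\nu^2&\nu\\ \nu^2&0&\nu&\nu^2\end{pmatrix}.
\]
The eigenvalues are $\pm\nu$ and $2\nu^2\pm\nu$, so $Z_0=(1-\nu^2)^2(1-4\nu^2)$. Since $L=\ell/2$, the first claim is \eqref{eq:compact} with $s$ replaced by $s/2$.

The dimension $\delta(\ell)$ is the largest real zero of $Z_\R(\Gamma(\ell),\cdot)$; see \cite{Bor16}. For large $\ell$, a closed path of length $n$ gives a geodesic of length at least $n\ell/4$, by \eqref{eq:halfsum}. There are at most $4^n$ such paths, so the Euler product for $Z_\R(\Gamma(\ell),s/\ell)$ converges absolutely, and does not vanish, for real $s\geq6$. The function $(1-e^{-s})^2(1-4e^{-s})$ has a simple zero at $\log4$ and is positive to the right of it. The first claim on the interval $[0,6]$ therefore gives $\ell\,\delta(\ell)=\log4+O(e^{-\ell/2})$.
\end{proof}

\begin{thebibliography}{LMPT24}

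\bibitem[Bor16]{Bor16}
D.~Borthwick, \emph{Spectral theory of infinite-area hyperbolic surfaces}, 2nd ed., Progress in Mathematics 318, Birkh\"auser, 2016.

\bibitem[DM24]{DM24}
N.-B.~Dang and V.~Mehmeti, \emph{Variation of the Hausdorff dimension and degenerations of Schottky groups}, arXiv:2401.06107.

\bibitem[GLZ04]{GLZ04}
L.~Guillop\'e, K.~K.~Lin and M.~Zworski, \emph{The Selberg zeta function for convex co-compact Schottky groups}, Comm. Math. Phys. 245 (2004), 149--176.

\bibitem[JP02]{JP02}
O.~Jenkinson and M.~Pollicott, \emph{Calculating Hausdorff dimension of Julia sets and Kleinian limit sets}, Amer. J. Math. 124 (2002), 495--545.

\bibitem[LMPT24]{LMPT24}
J.~Li, C.~Matheus, W.~Pan and Z.~Tao, \emph{Selberg, Ihara and Berkovich}, arXiv:2412.20754.

\bibitem[Mas67]{Mas67}
B.~Maskit, \emph{A characterization of Schottky groups}, J. Analyse Math. 19 (1967), 227--230.

\bibitem[McM98]{McM98}
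C.~T.~McMullen, \emph{Hausdorff dimension and conformal dynamics, III: Computation of dimension}, Amer. J. Math. 120 (1998), 691--721.

\bibitem[PT22]{PT22}
J.~Poineau and D.~Turchetti, \emph{Schottky spaces and universal Mumford curves over $\mathbb{Z}$}, Selecta Math. (N.S.) 28 (2022); arXiv:2107.07884.

\bibitem[PV19]{PV19}
M.~Pollicott and P.~Vytnova, \emph{Zeros of the Selberg zeta function for symmetric infinite area hyperbolic surfaces}, Geom. Dedicata 201 (2019), 155--186.

\bibitem[Rue76]{Rue76}
D.~Ruelle, \emph{Zeta-functions for expanding maps and Anosov flows}, Invent. Math. 34 (1976), 231--242.

\bibitem[Sim05]{Sim05}
B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., Mathematical Surveys and Monographs 120, Amer. Math. Soc., 2005.

\bibitem[Tal25]{Tal25}
H.~Talbott, \emph{Dynamical zeta functions and resonance chains for infinite-area hyperbolic surfaces with large funnel widths}, arXiv:2505.09840.

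\bibitem[Wei15]{Wei15}
T.~Weich, \emph{Resonance chains and geometric limits on Schottky surfaces}, Comm. Math. Phys. 337 (2015), 727--765.

\end{thebibliography}

\end{document}
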